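\documentclass[aps,pre,amsmath,amssymb,twocolumn]{revtex4-2}
\DeclareMathOperator{\sech}{sech}
\newcommand{\bp}{\mathbf{P}}

\begin{document}

\title{Maxwell's demon in old age -- a sharp dissipation bound for information transcription}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Transcription becomes less accurate as cells age. Williams, Doucet, and Deffner modeled this decline with a three-state Maxwell's demon whose bias decays in time. We derive a law that holds for every such demon, whatever its number of states and however quickly its rates change. It rests on an inequality for Markov jump processes, $\sqrt{D}\le\cosh(\Delta/4)\sqrt{\sigma}+e^{\Delta/4}\sqrt{\Phi}$. Here $D$ is the relative entropy between the initial and final distributions, $\sigma$ is the entropy production, and $\Delta$ and $\Phi$ measure the drift of the kinetic prefactors and of the affinities. The Shiraishi--Saito relaxation bound is the case $\Delta=\Phi=0$. The first coefficient is optimal for every $\Delta$, and the second is optimal at $\Delta=0$. As main results, we bound the fidelity and the template--copy mutual information at every age. We also show that, at fixed affinities, the least work per bit for an error $\eta\to0$ is $[\frac12+o(1)]\sech^2(\Delta/4)\,k_BT\ln(1/\eta)$.
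\end{abstract}

\maketitle

\section{Introduction}

A cell depends on accurate copies of its genes. Errors made by RNA polymerase produce faulty proteins, become more frequent with age, and shorten the life of the cell \cite{Vermulst}. Suppressing such errors consumes free energy, and the price of accuracy has been studied in many models of copying and proofreading \cite{Hopfield,Sartori,Ouldridge}. The rates in these models are usually constant, whereas the rates of an aging machine are not.

Autonomous Maxwell's demons offer a simple setting for this problem. A device with finitely many states visits the bits of a tape in turn while it exchanges energy with a heat bath and a weight \cite{MJ,DJ,Boyd}. Williams, Doucet, and Deffner \cite{WDD} let such a demon copy a template onto a blank tape, and they represented aging by a decaying bias. For one three-state demon and one protocol, they computed the fidelity, mutual information, work, and entropy production numerically. Their interpretation relies on slow driving and a spectral gap. It leaves open which relations among these quantities hold for all demons.

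The second law does not settle this question, because copying onto a blank tape is logically reversible and can be done at vanishing cost \cite{Bennett}. A stronger constraint holds for constant rates \cite{Stopnitzky,SS}. Shiraishi and Saito showed that the entropy production then exceeds the relative entropy between the initial and final distributions \cite{SS}. Their bound also covers a protocol followed by its mirror image. It has been extended to quantum relaxation \cite{VuHasegawa} and to nonconservative forces under time-symmetric driving \cite{Kolchinsky}, and it has been applied to an autonomous information machine \cite{Chen}. Aging, however, is not time symmetric. Bounds that allow general driving involve an absolute scale for the kinetics, such as a log-Sobolev constant \cite{Bao} or the duration and a kinetic cost \cite{VuSaito}.

In this paper we extend the Shiraishi--Saito bound to arbitrary time dependence and find its optimal constant. When only the barriers change, the bound depends on neither the size of the demon, nor its overall speed, nor any spectral gap. We use it to limit the performance of every aging demon, and we construct demons that attain the limit at high fidelity. Throughout, $k_B=T=1$.

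\section{Model of a Transcribing Demon}

The template is a sequence $X=(X_1,\dots,X_N)$ of unbiased bits, which may be correlated. The demon has $d$ internal states. It spends a time $\tau$ with the $n$th template bit and with a copy bit that starts at $0$. The copy bit leaves with the value $Y_n$, and the demon carries its internal state $S_n$ to the next pair.

\subsection{Dynamics and Thermodynamics}
\label{sec:model}

During one interval, the joint state of the demon and the copy bit obeys
\begin{equation}
\dot\bp(t)=\mathbf R(t)\,\bp(t),
\label{eq:master}
\end{equation}
where $R_{ji}$ is the rate of the jump $i\to j$. The matrix $\mathbf R(t)$ may depend on $n$ and on $X_n$. Within the interval, jumps occur along a fixed set of edges. For an edge $e$ from $i$ to $j$ we write
\begin{equation}
R_{ji}=\omega_e\,e^{A_e/2},\qquad R_{ij}=\omega_e\,e^{-A_e/2}.
\end{equation}
The \textit{affinity} $A_e$ is the heat released in the jump $i\to j$. The \textit{prefactor} $\omega_e>0$ is set by the barrier. We assume only that $A_e(t)$ and $\ln\omega_e(t)$ are piecewise continuous, with finite one-sided limits. The affinities need not derive from a potential, so fuel-driven proofreading cycles are included. Parallel reaction channels count as separate edges.

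The demon of Ref.~\cite{WDD} has $d=3$ and one edge that flips the copy bit. The flip toward the template value has rate $1+\epsilon(t)$, its reverse has rate $1-\epsilon(t)$, and all other rates equal one. For $0\le\epsilon<1$, this edge has prefactor $\sqrt{1-\epsilon^2}$ and affinity
\begin{equation}
f=\ln\frac{1+\epsilon}{1-\epsilon}.
\end{equation}

With the one-way fluxes $\alpha_e=R_{ji}P_i$ and $\beta_e=R_{ij}P_j$, the entropy produced in one interval is \cite{Schnakenberg}
\begin{equation}
\sigma=\int_0^\tau\!dt\sum_e\dot\sigma_e,\qquad
\dot\sigma_e=(\alpha_e-\beta_e)\ln\frac{\alpha_e}{\beta_e}.
\end{equation}
It equals the heat released plus the increase in Shannon entropy.

To account for correlations along the tapes, we condition on $Z_n=(X,Y_1,\dots,Y_{n-1})$. The conditional distribution still obeys Eq.~\eqref{eq:master}. Let $\Sigma_n$ be the average of its $\sigma$ over $Z_n$, and let $Q_n$ be the mean heat. Then
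\begin{equation}
\Sigma_n=Q_n+H(Y_n|Z_n)+H(S_n|Z_{n+1})-H(S_{n-1}|Z_n).
\label{eq:balance}
\end{equation}
The sum of the $\Sigma_n$ is thus the total entropy production of the bath, the demon, and both tapes.

\subsection{Analysis of Fidelity and Mutual Information}

The fidelity of the $n$th bit is $F_n=\Pr(Y_n=X_n)$, and the two-bit mutual information is $I_n=I(X_n;Y_n)$. Both are controlled by the probability that the copy bit is still blank when it leaves. We define $u_x=\Pr(Y_n=0|X_n=x)$ and
\begin{equation}
\ell_n=\bigl\langle-\ln\Pr(Y_n=0|Z_n)\bigr\rangle\ge-\tfrac12\ln(u_0u_1),
\label{eq:ell}
\end{equation}
where the last step is Jensen's inequality.

Clearly $u_1\le2(1-F_n)$. The binary entropy is concave, so $h(q)\ge2\ln2\,\min(q,1-q)$. Keeping only the term $Y_n=0$ in the conditional entropy gives $H(X_n|Y_n)\ge\ln2\,\min(u_0,u_1)$. Since $u_0u_1\le\min(u_0,u_1)$, we obtain
\begin{equation}
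e^{-2\ell_n}\le\min\Bigl\{2(1-F_n),\;1-\frac{I_n}{\ln2}\Bigr\}.
\label{eq:FI}
\end{equation}

Now consider the relative entropy between the two ends of the interval,
\begin{equation}
D=\sum_iP_i(0)\ln\frac{P_i(0)}{P_i(\tau)}.
\end{equation}
The copy bit is certainly blank at the start, and discarding the state of the demon cannot increase $D$. Averaging over $Z_n$ therefore gives
\begin{equation}
\ell_n\le\langle D\rangle .
\label{eq:dpi}
\end{equation}

\subsection{Time-Homogeneous Dynamics}
\label{sec:homog}

For constant rates, Refs.~\cite{SS,Kolchinsky} give $\sigma\ge D$, and hence $\Sigma_n\ge\ell_n$. This known case is our benchmark.

The three-state demon saturates it as $\tau\to\infty$. Its internal state then becomes uniform and independent of the copy bit, so that $F_n=(1+\epsilon)/2$ and $\Sigma_n=\ell_n=-\frac12\ln[F_n(1-F_n)]$. A one-state demon that is idle for $X_n=0$ and equilibrates for $X_n=1$ also saturates the fidelity bound in Eq.~\eqref{eq:FI}. It has $2(1-F_n)=e^{-2\Sigma_n}$.

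\section{Time-Inhomogeneous Rates}

Aging can change both the prefactors and the affinities. We now determine how far such changes can weaken the constraint $\sigma\ge D$.

\subsection{Arbitrary Protocols}

A common change of all prefactors only rescales time. We therefore measure the drift of the prefactors relative to one another,
\begin{equation}
\Delta=\sup_{s,t\in[0,\tau]}\;\max_{e,e'}\;
\ln\frac{\omega_e(t)\,\omega_{e'}(s)}{\omega_e(s)\,\omega_{e'}(t)} .
\end{equation}
This is the diameter of the protocol in Hilbert's projective metric. For the affinities, let $\varphi_e=\sup_{s,t}|A_e(t)-A_e(s)|$. Let $\mathcal N_e=\int_0^\tau(\alpha_e+\beta_e)\,dt$ be the mean number of jumps across $e$, and set
\begin{equation}
\Phi=\frac12\sum_e\mathcal N_e\sinh^2(\varphi_e/2).
\end{equation}
Both $\Delta$ and $\Phi$ depend on how far the rates move. Neither places a limit on how quickly or how often they do so.

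\medskip\noindent\textbf{Result 1.} \textit{For every finite jump process with rates as in Sec.~\ref{sec:model}, and every initial distribution,}
\begin{equation}
\sqrt D\le\cosh(\Delta/4)\,\sqrt\sigma+e^{\Delta/4}\sqrt\Phi .
\label{eq:main}
\end{equation}
\textit{In particular, constant affinities imply}
\begin{equation}
\sigma\ge\sech^2(\Delta/4)\,D .
\label{eq:sech}
\end{equation}
\textit{For no $\Delta\ge0$ can the constant in Eq.~\eqref{eq:sech} be increased. At $\Delta=0$, the coefficient of $\sqrt\Phi$ in Eq.~\eqref{eq:main} cannot be decreased. Both statements hold even for systems with detailed balance whose rates switch only once.}
\medskip

The inequality is proved in App.~\ref{app:proof}, and its optimality in App.~\ref{app:sharp}. As in Ref.~\cite{SS}, the proof compares the distribution at an early time with that at a late time and moves the two times together. The new steps are to adapt their relative speed to the protocol and to bound the remaining mismatch sharply on each edge.

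A small drift of the barriers weakens the bound only at second order, since $\sech^2(\Delta/4)=1-\Delta^2/16+O(\Delta^4)$. For exactly time-symmetric protocols, the bounds of Refs.~\cite{SS,Kolchinsky} remain the stronger ones.

\subsection{Consequences of Aging I: Fidelity}

Let $\Delta_n$ be the larger of the drifts for the two template values in the $n$th interval, and let $\Phi_n$ be the average of $\Phi$ over $Z_n$. We apply Eq.~\eqref{eq:main} for each value of $Z_n$ and average with Minkowski's inequality. Together with Eq.~\eqref{eq:dpi}, this gives
\begin{equation}
\ell_n\le G_n\equiv\Bigl[\cosh(\Delta_n/4)\sqrt{\Sigma_n}+e^{\Delta_n/4}\sqrt{\Phi_n}\Bigr]^2 .
\label{eq:G}
\end{equation}
Equation~\eqref{eq:FI} then yields the following bounds.

\medskip\noindent\textbf{Result 2.} \textit{For every demon and at every age,}
\begin{equation}
F_n\le1-\tfrac12e^{-2G_n},\qquad
I_n\le\bigl(1-e^{-2G_n}\bigr)\ln2 .
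\label{eq:law}
\end{equation}
\textit{With constant affinities, $G_n=\cosh^2(\Delta_n/4)\,\Sigma_n$. For every value of $\Delta_n$, both inequalities fail if $\cosh^2(\Delta_n/4)$ is replaced by a smaller constant.}
\medskip

The last statement is proved in App.~\ref{app:sharp}. No steady state is assumed, and the demon need not track an instantaneous one.

Suppose that no rate changes by more than a factor $e^{\kappa}$ within one interval. Then $\Delta_n\le2\kappa$ and $\varphi_e\le2\kappa$. If the entropy production and the number of jumps per bit are bounded, it follows that
\begin{equation}
G_n\le\Sigma_n+O(\kappa),
\end{equation}
uniformly in $d$ and in the spectral gap. A smooth decline spread over $N$ bits has $\kappa=O(1/N)$. To this accuracy, a slowly aging demon obeys the time-homogeneous bound, even if its own relaxation time exceeds its life.

\subsection{Consequences of Aging II: Work}

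Suppose that the energy of the demon is bounded and that free tape bits carry no energy. The long-run heat per bit then equals the work per bit, supplied by the weight, the fuel, and the tape drive together.

Consider all demons whose affinities are constant within each interval, with $\Delta_n\le\Delta$ and with long-run mean error at most $\eta\le1/2$. Let $W(\eta,\Delta)$ be the infimum of their work per bit, taken over $d$, $\tau$, the rates, and the protocol.

\medskip\noindent\textbf{Result 3.} \textit{For every $\Delta\ge0$,}
\begin{equation}
W(\eta,\Delta)\ge\tfrac12\sech^2(\Delta/4)\ln\frac1{2\eta}-h(\eta),
\label{eq:work}
\end{equation}
\textit{and this is exact to leading order,}
\begin{equation}
\lim_{\eta\to0}\frac{W(\eta,\Delta)}{\ln(1/\eta)}=\tfrac12\sech^2(\Delta/4).
\label{eq:slope}
\end{equation}
\medskip

To obtain Eq.~\eqref{eq:work}, we sum Eq.~\eqref{eq:balance} and use $H(Y_n|Z_n)\le h(1-F_n)$. This gives
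\begin{equation}
\sum_nQ_n\ge\sum_n\bigl[\Sigma_n-h(1-F_n)\bigr]-\ln d .
\end{equation}
By Result 2, $\Sigma_n\ge-\frac12\sech^2(\Delta/4)\ln[2(1-F_n)]$. Both $-\ln$ and $-h$ are convex, so dividing by $N\to\infty$ proves the bound. The matching demons of App.~\ref{app:sharp} have bounded rates, $d=O(\ln^2\eta)$, and $\tau=O(|\ln\eta|)$.

Time-dependent barriers can therefore make accuracy cheaper, although they do no work on the demon. For every finite $\Delta$, however, the cost still diverges as $\eta\to0$.

The same argument shows what a weakened bias implies. Suppose that the weight is the only source of energy, as in Ref.~\cite{WDD}, and that its bias is a constant $\epsilon$. Each net flip toward the template value releases the heat $f$, so the long-run heat per bit is $f(F-\frac12)\le f/2$. Using $h\le\ln2$ in the argument above, we find for the long-run fidelity
\begin{equation}
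1-F\ge\frac12\left[\frac{1-\epsilon}{4(1+\epsilon)}\right]^{\cosh^2(\Delta/4)} .
\label{eq:floor}
\end{equation}
This error floor rises as the bias is lost, and additional internal states cannot remove it.

\subsection{Consequences of Aging III: Entropy Production}

We finally return to the three-state demon and to the protocol of Ref.~\cite{WDD},
\begin{equation}
\epsilon(t)=\tfrac12\bigl[1-\tanh\bigl((t-t_0)/t_1\bigr)\bigr].
\end{equation}
Only the flip edge changes. On it, $|\dot f|=4\epsilon/[t_1(1+\epsilon)]$ and $d\ln\omega=-\frac12\epsilon\,df$, and the mean number of jumps per interval is at most $2\tau$. If $\epsilon_n$ is the bias at the start of the $n$th interval, then
\begin{equation}
\Delta_n\le\frac{2\tau\epsilon_n}{t_1},\qquad
\Phi_n\le\tau\sinh^2\frac{2\tau\epsilon_n}{t_1}.
\end{equation}
Both vanish exponentially at late times. Equations~\eqref{eq:ell} and \eqref{eq:G} then give $\Sigma_n\ge\ln2-o(1)$ if the output approaches a fair coin.

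Reference~\cite{WDD} associates the death of the demon with a leveling off of entropy production. Our bound shows that this leveling off cannot be complete while blank bits keep arriving. A demon that only randomizes them produces at least $\ln2$ of entropy per bit.

\section{Concluding Remarks}

We have related the fidelity, mutual information, work, and entropy production of a transcribing demon for arbitrary time-dependent rates. The relation follows from an extension of the Shiraishi--Saito bound with an optimal constant. It determines the leading cost of high fidelity as a function of the drift of the barriers.

Two extensions are immediate. Random aging that is independent of the thermal noise and of the template is covered by adding the rate history to $Z_n$, provided that $\Delta_n$ bounds the drift in every realization. For a larger alphabet, let $w$ be the probability that the template letter differs from the blank. Then $\ell_n\ge w\ln[w/(1-F_n)]$, and so $1-F_n\ge w\,e^{-G_n/w}$.

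Several questions remain open. For $\Delta>0$ we have proved optimality only at high fidelity. We do not claim that the factor $e^{\Delta/4}$ in Eq.~\eqref{eq:main} or the exponent in Eq.~\eqref{eq:floor} is optimal when $\Delta>0$. As in Ref.~\cite{WDD}, the time dependence is prescribed, so the cost of a clock that generates it is not counted.

\appendix

\section{Proof of the Relaxation Bound}
\label{app:proof}

Here we prove Eq.~\eqref{eq:main}. We discard the connected components of the graph that carry no probability, so that $P_i(t)>0$ for all $t>0$. We may assume that there is at least one edge and that $\sigma$ is finite.

\subsubsection*{Inequality for a Single Edge}

Take $\alpha,\beta,\rho>0$ and real $\psi,z$. Put $J=\alpha-\beta$, $\dot\sigma=J\ln(\alpha/\beta)$, and
\begin{equation}
\mathcal L=-Jz-\rho e^{\psi/2}\alpha\,(e^z-1)-\rho e^{-\psi/2}\beta\,(e^{-z}-1).
\end{equation}
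The maximum of $\mathcal L$ over $z$ is the familiar large-deviation cost of a reversed current \cite{Maes}. With $m=\sinh(|\psi|/2)$, we claim that
\begin{equation}
\mathcal L\le\left[\frac{1+\rho}{2\sqrt\rho}\sqrt{\dot\sigma}
+m\sqrt{\frac{\rho(\alpha+\beta)}2}\right]^2 .
\label{eq:edge}
\end{equation}

Write $\alpha=ge^{u}$ and $\beta=ge^{-u}$, so that $J=2g\sinh u$ and $\dot\sigma=4gu\sinh u$. Substituting $z=-u-\psi/2-y$ gives
\begin{align}
\mathcal L={}&\tfrac12\dot\sigma+2g\,[\,y\sinh u-\rho\cosh y+\rho\cosh u\,]\nonumber\\
&+J\,[\psi/2+\rho\sinh(\psi/2)]\nonumber\\
&+\rho(\alpha+\beta)[\cosh(\psi/2)-1].
\label{eq:split}
\end{align}

Let $\Gamma(\rho)$ be the maximum over $y$ of the bracket in the first line. It is attained where $\rho\sinh y=\sinh u$. Thus $\Gamma(1)=u\sinh u$, and at the maximizer
\begin{equation}
\Gamma'(\rho)=\cosh u-\cosh y=\frac{(1-\rho^{-2})\sinh^2u}{\cosh u+\cosh y}.
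\end{equation}
Moreover,
\begin{equation}
0\le\frac{\sinh^2u}{\cosh u+\cosh y}\le\sinh u\,\tanh\frac u2\le\frac{u\sinh u}2 .
\end{equation}
Integrating from $1$ to $\rho$, in either direction, yields $\Gamma(\rho)\le\frac12(\rho+\rho^{-1})\,u\sinh u$. The first line of Eq.~\eqref{eq:split} is therefore at most $(1+\rho)^2\dot\sigma/(4\rho)$.

From $|\tanh u|\le|u|$ we have $J^2\le\dot\sigma(\alpha+\beta)/2$. Since also $|\psi|/2\le m$, the second line is at most $(1+\rho)\,m\sqrt{\dot\sigma(\alpha+\beta)/2}$. Since $\sqrt{1+m^2}-1\le m^2/2$, the third line is at most $\rho m^2(\alpha+\beta)/2$. These three bounds add up to the square in Eq.~\eqref{eq:edge}.

\subsubsection*{Matching Early and Late Times}

For two times $s$ and $t$, let $r_e=\omega_e(t)/\omega_e(s)$ and
\begin{equation}
v(s,t)=\bigl(\max_er_e\,\min_er_e\bigr)^{-1/2}.
\end{equation}
By the definition of $\Delta$, the numbers $\rho_e=vr_e$ lie in $[e^{-\Delta/2},e^{\Delta/2}]$.

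Choose $t(s)$ with $t(0)=\tau$ and $dt/ds=-v(s,t)$. The function $v$ lies between positive constants and is continuous on each of finitely many rectangles. Peano's theorem, applied in each rectangle in turn, provides a decreasing, piecewise continuously differentiable solution. It reaches $t(s_*)=s_*$ at some $s_*\in(0,\tau)$.

The function
\begin{equation}
\Psi(s)=\sum_iP_i(s)\ln\xi_i,\qquad \xi_i=\frac{P_i(s)}{P_i(t(s))},
\end{equation}
is continuous on $[0,s_*]$, with $\Psi(0)=D$ and $\Psi(s_*)=0$. For $s>0$, the master equation gives
\begin{align}
\frac{d\Psi}{ds}={}&\sum_{i\ne j}R_{ji}(s)P_i(s)\ln\frac{\xi_j}{\xi_i}\nonumber\\
&+v\sum_{i\ne j}R_{ji}(t)P_i(s)\Bigl(\frac{\xi_j}{\xi_i}-1\Bigr).
\end{align}
We group the two directions of each edge. Then $-d\Psi/ds=\sum_e\mathcal L_e$, where $\mathcal L_e$ is evaluated with the fluxes $\alpha_e(s)$ and $\beta_e(s)$, with $\rho=\rho_e$, with $\psi=A_e(t)-A_e(s)$, and with $z=\ln(\xi_j/\xi_i)$.

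We have $(1+\rho_e)/(2\sqrt{\rho_e})\le\cosh(\Delta/4)$, $\sqrt{\rho_e}\le e^{\Delta/4}$, and $|\psi|\le\varphi_e$. Equation~\eqref{eq:edge} thus implies
\begin{align}
D\le\int_0^{s_*}\!ds\sum_e\Bigl[&\cosh\tfrac\Delta4\,\sqrt{\dot\sigma_e}\nonumber\\
&+e^{\Delta/4}\sinh\tfrac{\varphi_e}2\sqrt{\tfrac{\alpha_e+\beta_e}2}\,\Bigr]^2 .
\end{align}
We apply Minkowski's inequality and extend the resulting integrals, whose integrands are nonnegative, to $[0,\tau]$. This proves Eq.~\eqref{eq:main}.

\section{Demons that Saturate the Bound}
\label{app:sharp}

Finally, we prove the optimality statements. After flipping the copy bit, the demon below slides down a shallow two-dimensional slope into a trap. The barriers then switch. This sweeps stragglers away from the only place where the flip can be undone, and it makes a return from the trap very unlikely. The trapped majority dissipates nothing in the meantime.

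\subsubsection*{Construction}

Let $K=e^{\Delta/2}$ and $C=\cosh^2(\Delta/4)=(1+K)^2/(4K)$. Fix $\delta\in(0,\frac12)$. For $a>0$, define
\begin{equation}
\mu=\tfrac12(1-\delta)a(1+K^{-1}),\qquad\lambda=K\mu,
\end{equation}
so that $\lambda+\mu=2(1-\delta)aC$. Let $\chi(x)=2\cosh(x-a/2)-2\cosh(a/2)$. Expanding for small $a$ gives
\begin{equation}
2\gamma\equiv-K^{-1}\chi(\lambda)-K\chi(\mu)=2\delta(1-\delta)Ca^2+O(a^4).
\label{eq:gamma}
\end{equation}
We fix $a$ so small that $0<\gamma\le\frac12$. Only an integer $L$ will tend to infinity, and all constants below are independent of $L$.

The internal states are the pairs $(k,l)\in\{0,\dots,B\}^2$ with $B=\lceil K+2\rceil L$, so $d=(B+1)^2$. The \textit{trap} is the square $|k-L|,|l-L|\le\delta L$. We set $\theta_{kl}=L^{-2}$ in the trap and $\theta_{kl}=1$ elsewhere.

For $X_n=0$ all rates vanish, so there is neither error nor heat. For $X_n=1$ there are two kinds of jumps:
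\begin{itemize}
\item[(i)] Each blank state $(k,l;0)$ jumps to the corner $(0,0;1)$ at rate $1$. The reverse rate is $\gamma/d$.
\item[(ii)] From $(k,l;1)$, the hops $k\to k\pm1$ have rates $\theta_{kl}w_1e^{\pm a/2}$, and the hops $l\to l\pm1$ have rates $\theta_{kl}w_2e^{\pm a/2}$. Hops out of the box are omitted.
\end{itemize}
These rates obey detailed balance with the constant energies
\begin{equation}
E(k,l;0)=\ln\frac d\gamma,\quad E(k,l;1)=\ln\theta_{kl}-a(k+l).
\end{equation}

We take $(w_1,w_2)=(1,1)$ for a time $T_1=L/[2\sinh(a/2)]$. We then take $(w_1,w_2)=(K^{-1},K)$ for a time $T_2=M/\gamma$, where
\begin{equation}
M=(1-\delta)(\lambda+\mu)L=2(1-\delta)^2aCL .
\end{equation}
The drift of the prefactors is $2\ln K=\Delta$, and $\tau=T_1+T_2=O(L)$.

\subsubsection*{Error}

Define $V(k,l;1)=e^{-\lambda k-\mu l}$ and $V(k,l;0)=2$. Let $\mathbf R^{\mathsf T}$ be the backward generator of the second stage.

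On blank states, $\mathbf R^{\mathsf T}V=-1\le-\gamma V$. At interior sites outside the trap, Eq.~\eqref{eq:gamma} gives $\mathbf R^{\mathsf T}V=-2\gamma V$. On the sides $k=0$ and $l=0$, the omitted hops would have increased $V$, so the hops contribute at most $-2\gamma V$. At the corner, the jumps to blank states add $\gamma=\gamma V$.

Hence $\mathbf R^{\mathsf T}V\le-\gamma V$, except possibly in the trap and on the far sides $k=B$ and $l=B$. At those sites $V\le e^{-M}$, where for the far sides we use $\mu B\ge(\lambda+\mu)L$. Also $\mathbf R^{\mathsf T}V\le cV$ there, for some constant $c>0$. It follows that
\begin{equation}
\frac{d}{dt}\langle V\rangle\le-\gamma\langle V\rangle+(c+\gamma)e^{-M}.
\end{equation}
Since $V\le2$, the probability that the copy bit ends blank is at most
\begin{equation}
\tfrac12\langle V\rangle_\tau\le\tfrac12(3+c/\gamma)\,e^{-M},
\label{eq:error}
\end{equation}
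whatever the initial state of the demon.

\subsubsection*{Heat}

We compare the first stage with the same process without the trap and the far sides. Its blank states can be merged into one state, entered from the corner at rate $\gamma$ and left at rate $1$. The comparison process then does not depend on $L$.

When the time spent in the blank state is removed, $k$ and $l$ are independent walks, reflected at $0$, with drift $2\sinh(a/2)$. They visit the corner only finitely often, so the time removed is finite almost surely. By the strong law of large numbers, $k/t$ and $l/t$ tend to $2\sinh(a/2)$. With probability $1-o(1)$, the comparison process therefore lies in the trap square at time $T_1$ and has not reached a far side.

The two processes can be coupled to agree until the first visit to the trap or to a far side. The demon thus enters the trap by time $T_1$ with probability $1-o(1)$. Its escape rate there is $O(L^{-2})$, so it stays at the same site until $\tau$ with probability $1-O(1/L)$.

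On this event the final energy is at least $-2a(1+\delta)L-2\ln L$. It is never below $-2aB-2\ln L$. The initial energy is $\ln(d/\gamma)=O(\ln L)$. The heat is the loss of energy, and $\sigma$ exceeds its mean by at most $\ln(2d)$. Therefore, for $X_n=1$ and any initial state of the demon,
\begin{equation}
Q,\;\sigma\le2a(1+\delta)L+o(L).
\label{eq:heat}
\end{equation}

\subsubsection*{Optimality of the Constants}

Equation~\eqref{eq:error} gives $D\ge M-O(1)$. With Eq.~\eqref{eq:heat},
\begin{equation}
\liminf_{L\to\infty}\frac D\sigma\ge\frac{(1-\delta)^2}{1+\delta}\,C .
\end{equation}
Since $\delta$ is arbitrary, the constant in Eq.~\eqref{eq:sech} is optimal.

Half of the template bits equal $1$. For every $n$, we thus have $Q_n,\Sigma_n\le a(1+\delta)L+o(L)$ and $1-F_n=O(e^{-M})$. Fano's inequality gives $\ln2-I_n=O(Me^{-M})$. This proves the last statement of Result 2. Given $\eta$, we choose the least $L$ for which the bound \eqref{eq:error} is at most $\eta$. Then $M=\ln(1/\eta)+O(1)$, and
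\begin{equation}
\limsup_{\eta\to0}\frac{W(\eta,\Delta)}{\ln(1/\eta)}\le\frac{1+\delta}{2(1-\delta)^2C}.
\end{equation}
Letting $\delta\to0$ proves Eq.~\eqref{eq:slope}.

It remains to treat the coefficient of $\sqrt\Phi$ at $\Delta=0$. Consider a single walk on $\{0,\dots,2L\}$ that starts at $0$. Set $\theta_k=L^{-2}$ for $|k-L|\le\delta L$ and $\theta_k=1$ otherwise. Its hop rates are $\theta_ke^{\pm a/2}$ for the time $T_1$, and afterwards $\theta_ke^{\pm a'/2}$ with $a'=a+\varphi$. Here $a,\varphi>0$ are arbitrary. The prefactors are constant, and every affinity changes by $\varphi$.

Take $V=e^{-(1-\delta)a'k}$, $M=(1-\delta)^2a'L$, and
\begin{equation}
\gamma=2\cosh(a'/2)-2\cosh[(\tfrac12-\delta)a']>0,
\end{equation}
and let the second stage last $M/\gamma$. Again $\mathbf R^{\mathsf T}V\le-\gamma V$ except in the trap and at $k=2L$, where $V\le e^{-M}$. The error estimate above therefore gives $D\ge M-O(1)$.

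As before, the walk is trapped by time $T_1$ and stays there with probability $1-o(1)$. The heat is $O(L)$ on every trajectory, so $\sigma\le a(1+\delta)L+o(L)$. The mean number of jumps is at most $2\cosh(a/2)T_1=L\coth(a/2)$ in the first stage and $o(L)$ in the second. Hence, for $\delta$ small enough that the numerator below is positive,
\begin{equation}
\liminf_{L\to\infty}\frac{\sqrt D-\sqrt\sigma}{\sqrt\Phi}\ge
\frac{(1-\delta)\sqrt{a+\varphi}-\sqrt{(1+\delta)a}}{\sinh(\varphi/2)\sqrt{\coth(a/2)/2}} .
\end{equation}
The right-hand side tends to $1$ when we send $\delta$, $\varphi$, and $a$ to zero in this order. This completes the proof of Result 1.

\begin{thebibliography}{99}
\bibitem{Vermulst} M. Vermulst \textit{et al.}, Nat. Commun. \textbf{6}, 8065 (2015).
\bibitem{Hopfield} J. J. Hopfield, Proc. Natl. Acad. Sci. USA \textbf{71}, 4135 (1974).
\bibitem{Sartori} P. Sartori and S. Pigolotti, Phys. Rev. X \textbf{5}, 041039 (2015).
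\bibitem{Ouldridge} T. E. Ouldridge, C. C. Govern, and P. R. ten Wolde, Phys. Rev. X \textbf{7}, 021004 (2017).
\bibitem{MJ} D. Mandal and C. Jarzynski, Proc. Natl. Acad. Sci. USA \textbf{109}, 11641 (2012).
\bibitem{DJ} S. Deffner and C. Jarzynski, Phys. Rev. X \textbf{3}, 041003 (2013).
\bibitem{Boyd} A. B. Boyd, D. Mandal, and J. P. Crutchfield, New J. Phys. \textbf{18}, 023049 (2016).
\bibitem{WDD} M. Williams, E. Doucet, and S. Deffner, \textit{Maxwell's demon with dementia -- the deterioration of information transcription}, arXiv:2511.15691.
\bibitem{Bennett} C. H. Bennett, Int. J. Theor. Phys. \textbf{21}, 905 (1982).
\bibitem{Stopnitzky} E. Stopnitzky, S. Still, T. E. Ouldridge, and L. Altenberg, \textit{Physical limitations of work extraction from temporal correlations}, arXiv:1808.06908.
\bibitem{SS} N. Shiraishi and K. Saito, Phys. Rev. Lett. \textbf{123}, 110603 (2019); arXiv:1902.04857.
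\bibitem{VuHasegawa} T. Van Vu and Y. Hasegawa, \textit{Lower bound on irreversibility in thermal relaxation of open quantum systems}, arXiv:2102.07348.
\bibitem{Kolchinsky} A. Kolchinsky, A. Dechant, K. Yoshimura, and S. Ito, \textit{Information geometry of excess and housekeeping entropy production}, arXiv:2206.14599.
\bibitem{Chen} W. Chen, M. Chen, and Y.-H. Ma, \textit{Finite-time thermodynamics of an autonomous information machine}, arXiv:2604.15953.
\bibitem{Bao} R. Bao, C. Du, Z. Cao, and Z. Hou, \textit{Universal trade-off between irreversibility and intrinsic timescale in thermal relaxation with applications to thermodynamic inference}, arXiv:2303.06428.
\bibitem{VuSaito} T. Van Vu and K. Saito, \textit{Time-cost-error trade-off relation in thermodynamics: The third law and beyond}, arXiv:2408.04576.
\bibitem{Schnakenberg} J. Schnakenberg, Rev. Mod. Phys. \textbf{48}, 571 (1976).
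\bibitem{Maes} C. Maes and K. Neto\v{c}n\'y, Europhys. Lett. \textbf{82}, 30003 (2008).
\end{thebibliography}

\end{document}
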